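\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cont}{\mathfrak c}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Lindel\"of Groups without Separable Quotients]{Lindel\"of Groups without Separable Quotients and Their Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Banach--Mazur separable quotient problem has an analogue for topological groups. Leiderman, Morris and Tkachenko showed that $\T^\cont$ has a dense subgroup without non-trivial separable quotients, while every infinite Lindel\"of $\Sigma$-group has such a quotient. In this paper we determine all compact groups that contain a dense counterexample, and we show that the counterexample can always be Lindel\"of. A non-trivial compact group $K$ has a dense subgroup $G$ without non-trivial separable quotients if and only if $K$ is connected and non-metrizable and $K/K'$ is trivial or non-metrizable. One can then arrange that (a) $G^\omega$ is Lindel\"of; (b) $G^\omega$ is Lindel\"of and connected, if $K$ is abelian; (c) $G$ is hereditarily Lindel\"of and connected, if $K$ is abelian of weight at most $\cont$. We also construct an uncountable hereditarily Lindel\"of dense subgroup of $\T^\cont$ whose countable subgroups are $h$-embedded and closed and whose uncountable subgroups are dense. All constructions are in ZFC.
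\end{abstract}

\maketitle

\section{Introduction}

\noindent Banach and Mazur asked whether an infinite-dimensional Banach space must have a separable infinite-dimensional quotient. The study of the same question for topological groups was begun by Leiderman, Morris and Tkachenko \cite{LMT}. Their main result (Theorem~3.5 of the journal version, Theorem~4.5 of the first preprint) is a precompact counterexample.

\begin{thm}\label{LMTmain}\cite{LMT}
The group $\T^\cont$ has an uncountable dense subgroup $G$ whose countable subgroups are $h$-embedded and closed and whose uncountable subgroups are dense. In particular, $G$ has no non-trivial separable quotient.
\end{thm}

They showed that the powers of $G$ have no non-trivial separable quotients either. In the opposite direction they obtained the following.

\begin{thm}\label{LMTpos}\cite{LMT}
An infinite group which is pseudocompact, or is a Lindel\"of $\Sigma$-space, has an infinite separable quotient.
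\end{thm}

Theorem~\ref{LMTmain} has since been developed by Dekui Peng, who made the quotients larger, and by Li-Hong Xie and Jiang Yang, who answered several questions from \cite{LMT}.

\begin{thm}\cite{Peng}
If $2^{<\cont}=\cont$, then $\T^\cont$ has a dense subgroup all of whose non-trivial quotients have density $\cont$.
\end{thm}

\begin{thm}\cite{XY}
The group in Theorem~\ref{LMTmain} can be chosen connected, Baire and Pontryagin reflexive.
\end{thm}

These theorems do not address covering properties. A Lindel\"of $\Sigma$-group has Lindel\"of countable power, and a Lindel\"of group is $\R$-factorizable. In \cite{LMT} the answer is shown to be positive at one end of this chain and negative at the other. This leaves the following question.

\begin{problem}\label{PLin}\textbf{Separable Quotient Problem for Lindel\"of Groups.}
Must a non-trivial connected Lindel\"of group $G$ have a non-trivial separable quotient? What if (i) $G^\omega$ is Lindel\"of; (ii) $G$ is hereditarily Lindel\"of?
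\end{problem}

One may also ask what is special about $\T^\cont$.

\begin{problem}\label{PComp}\textbf{Completion Problem.}
Which compact groups have a dense subgroup without non-trivial separable quotients? How large can the densities of its non-trivial quotients be made?
\end{problem}

\begin{problem}\label{PStrong}\textbf{Strong Completion Problem.}
Which compact abelian groups can replace $\T^\cont$ in Theorem~\ref{LMTmain}? Can the group $G$ in that theorem be Lindel\"of?
\end{problem}

We solve the three problems in ZFC. Theorem~\ref{Main} settles Problem~\ref{PComp} for all compact groups, abelian or not, and for every uncountable lower bound on the densities. The groups it produces have Lindel\"of countable power. Theorem~\ref{Strong} shows that $\T^\cont$ can be replaced in Theorem~\ref{LMTmain} exactly by the connected compact abelian groups of weight between $\cont$ and $2^{\omega_1}$, and that in weight $\cont$ the group $G$ can be hereditarily Lindel\"of. Theorem~\ref{ConnHL} gives connected hereditarily Lindel\"of counterexamples.

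Several ideas come from earlier work. Section~\ref{SLine} uses a recursion of Bernstein type, in the tradition of Michael's examples on Lindel\"of products \cite{Michael} and of Jones's additive function with connected graph \cite{Jones}. Proving connectedness by following the overlaps of the projections of two open sets is a device used in \cite{XY}, as are Cantor sets on which countably many characters are injective. Sections~\ref{SHL} and~\ref{SCHL} rest on the oscillation theorem of Moore \cite{Moore}. Non-separable hereditarily Lindel\"of groups and vector spaces were obtained from that theorem by Yinhe Peng and Liuzhen Wu \cite{PW,PW2}, and the idea of composing the oscillation with a singular function is theirs. Kernels of characters are kept small by means of disjoint independent sets, as in \cite{LMT}, and almost disjoint ones, as in \cite{Peng}.

\smallskip
\noindent{\bf Terminology and Basic Facts.}\quad Topological groups are Hausdorff, and quotients carry the quotient topology. We write $\T=\R/\Z$ and identify it with $[0,1)$ when convenient. Characters are continuous. A subgroup is \emph{$h$-embedded} in $G$ if all its homomorphisms to $\T$ extend to characters of $G$. For a compact group $K$, we denote the weight by $w(K)$, the centre by $Z(K)$, and the closure of the commutator subgroup by $K'$. A \emph{form} on a set $J$ is a finitely supported function $q\colon J\to\Q$. It acts on $\R^J$ by $q(z)=\sum_j q(j)z(j)$. Linear notions for real numbers refer to the field $\Q$.

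\emph{Mycielski's theorem} \cite[19.1]{Kechris} says that if $X$ is a non-empty perfect Polish space and $R_n\subset X^n$ is comeagre for each $n$, then some Cantor set in $X$ has all its $n$-tuples of distinct points in $R_n$. In particular we can, and do, fix a Cantor set $C\subset(0,\infty)$ of linearly independent irrational numbers.

\section{A Connected Lindel\"of Topology on the Real Line}\label{SLine}

\noindent In this section we construct a family of additive maps of $\R$ from which the examples of Sections~\ref{SComp} and~\ref{SCHL} are built.

Fix an infinite set $D$ with $|D|\le\cont$. Let $S$ be the set of finite words in the alphabet $D$, including the empty word $\emptyset$, and let $|s|$ denote the length of $s$. A \emph{system} is a linear subspace $M\supset\Q$ of $\R$ together with linear maps $h_d\colon M\to M$, $d\in D$, such that $h_d(1)=0$ for all $d$, and each $x\in M$ satisfies $h_d(x)=0$ for all but finitely many $d$. A system extends to any larger subspace, since we may let all $h_d$ vanish on a complement. Put $h_\emptyset=\mathrm{id}$ and $h_{sd}=h_d\circ h_s$.

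Given $x$, only finitely many words $s$ of each length satisfy $h_s(x)\ne0$. A \emph{series} is a function $r\colon S\to\Q$ vanishing on all sufficiently long words. Thus the sum
\[
r[x]=\sum_{s\in S}r(s)h_s(x)
\]
has finitely many non-zero terms.

Let $\Lambda=\omega\times S$ and $\Lambda_k=\{(n,s):n+|s|<k\}$. For $\lambda=(n,s)$ write $\lambda d=(n,sd)$. Let $P$ be the set of $z\in\R^\Lambda$ which have finite support in each $\Lambda_k$ and for which $z(\lambda)=0$ implies $z(\lambda d)=0$ for all $d$. A sequence $x\in M^\omega$ gives the point $\hat x\in P$ with $\hat x(n,s)=h_s(x_n)$. For a form $q$ on $\Lambda$, define the form $qd$ by $(qd)(z)=\sum_\lambda q(\lambda)z(\lambda d)$.

Call $z\in\R^\Lambda$ \emph{admissible over $M$} if it has finite support in each $\Lambda_k$ and, for every form $q$ and every $d\in D$,
\begin{equation}\label{adm}
q(z)\in M\quad\Longrightarrow\quad (qd)(z)=h_d(q(z)).
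\end{equation}
Call a real function \emph{free over $M$} if its values, indexed by its support, are linearly independent modulo $M$.

\begin{lemma}\label{Ext}
Let $M$ be a system.
\begin{enumerate}
\item[{\rm (a)}] Every $z\in P$ which is free over $M$ is admissible over $M$.
\item[{\rm (b)}] A point $z$ is admissible over $M$ if and only if $z=\hat x$ for a sequence $x$ in some system $M'$ extending $M$. One can take $|M'|=|M|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $q(z)\in M$, then $q$ vanishes on $\supp z$. Hence so does $qd$, and both sides of the required equality are zero.

(b) The condition is sufficient because $(qd)(\hat x)=h_d(q(\hat x))$. Conversely, let $z$ be admissible, and let $M'$ be spanned by $M$ and the countably many values of $z$. By \eqref{adm}, the formula $h_d(m+q(z))=h_d(m)+(qd)(z)$ correctly defines a linear map on $M'$. For each $\lambda$, only finitely many $z(\lambda d)$ are non-zero, so $M'$ is a system. Finally, $z=\hat x$ for $x_n=z(n,\emptyset)$.
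\end{proof}

\begin{thm}\label{Line}
Let $\mathscr R$ be a family of at most $\cont$ series. There is a system $(h_d)_{d\in D}$ on $\R$ with the following properties, where $V$ denotes $\R$ with the initial topology of the maps $h_s$, $s\in S$.
\begin{enumerate}
\item[{\rm (a)}] For each $s\in S$ and each Cantor set $C'\subset\R$, there is $x\in\R$ such that $h_t(x)\in C'$ for all initial segments $t$ of $s$ (including $s$) and $h_t(x)=0$ for all other $t$.
\item[{\rm (b)}] $V^\omega$ is Lindel\"of.
\item[{\rm (c)}] If $(r_j)_{j\in J}$ is a family in $\mathscr R$ and the subspace $\{(r_j[x])_{j\in J}:x\in\R\}$ of $\R^J$ is Lindel\"of, then this subspace is connected.
\end{enumerate}
In particular, $V$ is connected if $\mathscr R$ contains the characteristic function of each word.
\end{thm}

\begin{proof}
Let $\mathscr Z$ consist of the following subsets of $\R^\Lambda$:
\begin{enumerate}
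\item[(Z1)] for each $s$ and $C'$ as in (a), the set of those $z$ which satisfy $z(0,t)\in C'$ for the initial segments $t$ of $s$ and vanish elsewhere;
\item[(Z2)] the closed sets whose members all vanish off one countable subset of $\Lambda$;
\item[(Z3)] the inverse images of closed subsets of $\R^\omega$ under the maps $T\colon P\to\R^\omega$ of the form $T(z)=\big(\sum_s r_n(s)z(0,s)\big)_{n\in\omega}$, where $r_n\in\mathscr R$.
\end{enumerate}
Since $\cont^\omega=\cont$, we can write $\mathscr Z=\{Z_\xi:\xi<\cont\}$ and $\R=\{a_\xi:\xi<\cont\}$. We define an increasing chain of systems $M_\xi$ with $|M_\xi|\le|\xi|+\omega$, starting with $\Q$ and taking unions at limit steps. If $Z_\xi$ contains a point admissible over $M_\xi$, extend $M_\xi$ by Lemma~\ref{Ext}\,(b) so that one such point becomes $\hat x$. In any case, then adjoin $a_\xi$ to obtain $M_{\xi+1}$. The union of the chain is a system on $\R$.

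The subspace $Y=\{\hat x:x\in\R^\omega\}$ of $\R^\Lambda$ is homeomorphic to $V^\omega$. Call a subsystem of $\R$ \emph{small} if its cardinality is less than $\cont$. By construction,
\begin{itemize}
\item[$(*)$] if $Z\in\mathscr Z$ contains, for every small $M$, a point admissible over $M$, then $Z$ meets $Y$.
\end{itemize}

(a) A Cantor set has cardinality $\cont$. So each set of type (Z1) contains a point of $P$ which is free over a given small $M$, and $(*)$ applies.

\smallskip
(b) Suppose that a family $\mathscr U$ of open subsets of $\R^\Lambda$ covers $Y$, but no countable subfamily does. Call a subset of $Y$ \emph{null} if countably many members of $\mathscr U$ cover it, and \emph{large} otherwise. A form is \emph{diffuse} on a large set $A$ if it is constant on no large subset of $A$. We need three ways of shrinking large sets.
\begin{enumerate}
\item[(i)] Given $k$, every large set has a large subset $A$ for which there is a finite $F\subset\Lambda_k$ such that $\{y\in A:y(\lambda)\ne0\}$ is null for each $\lambda\in\Lambda_k\setminus F$.
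\item[(ii)] Given a form $q$ and $\varepsilon>0$, every large set has a large subset $A$ such that $q(A)$ has diameter less than $\varepsilon$ and $q$ is constant or diffuse on $A$.
\item[(iii)] If $q$ is diffuse on two large sets, then they have large subsets whose images under $q$ have disjoint closures.
\end{enumerate}
For (i), first pass to a large subset on which $|\Lambda_k\cap\supp y|$ is constant. Then take $F\subset\Lambda_k$ of greatest size such that the points of this subset whose support contains $F$ form a large set $A$. Statement (ii) is clear. For (iii), let $q$ be diffuse on $A$, and consider the reals $t$ such that $A\cap q^{-1}(O)$ is large for every neighbourhood $O$ of $t$. The other reals have null preimage in $A$, because $\R$ is second countable. Hence there are uncountably many such $t$. Choose distinct ones for the two sets and take small neighbourhoods.

All these properties pass to large subsets. We now choose large sets $A_\sigma$ for $\sigma\in2^{k}$, decreasing along branches, and increasing finite sets $E_k\subset\Lambda$. Start with $A_\emptyset=Y$ and $E_0=\emptyset$. At step $k\ge1$, begin with $A_\sigma=A_{\sigma\res(k-1)}$ and apply (i) to each $A_\sigma$. Obtain $E_k$ by adding the resulting finite sets to $E_{k-1}$. Let $Q_k$ be the finite set of forms supported in $E_k$ whose values have numerator and denominator of absolute value at most $k$. Applying (ii) and (iii) finitely often, arrange the following for each $q\in Q_k$:
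\begin{itemize}
\item each $q(A_\sigma)$ has diameter less than $1/k$, and $q$ is constant or diffuse on $A_\sigma$;
\item the sets $\overline{q(A_\sigma)}$, for those $\sigma\in2^k$ with $q$ diffuse on $A_\sigma$, are pairwise disjoint.
\end{itemize}
Put $E=\bigcup_kE_k$. Then $Q=\bigcup_kQ_k$ is the countable set of all forms supported in $E$.

For $b\in2^\omega$, let $\mathscr F_b$ be the filter on $Y$ generated by the sets $A_{b\res k}\setminus N$ with $N$ null. Its members are large. Each coordinate $\lambda\in E$ converges along $\mathscr F_b$ by the condition on diameters. Each coordinate $\lambda\in\Lambda_k\setminus E_k$ vanishes on a member of $\mathscr F_b$ by (i). So $\mathscr F_b$ converges to a point $z_b\in\R^\Lambda$ which vanishes off $E$ and has finite support in each $\Lambda_k$. Every neighbourhood of $z_b$ has large trace on $Y$. Therefore $z_b$ lies in
\[
Z=\{z\in\R^\Lambda:\supp z\subset E\}\setminus\textstyle\bigcup\mathscr U,
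\]
which is a set of type (Z2) disjoint from $Y$.

Let $M$ be small. For $q\in Q$, let $B_q$ be the set of those $b$ for which $q$ is diffuse on some $A_{b\res k}$. The map $b\mapsto q(z_b)$ is injective on $B_q$. As $|M|<\cont$, we can choose $b$ so that $q(z_b)\notin M$ whenever $q\in Q$ and $b\in B_q$.

We claim that $z_b$ is admissible over $M$. Let $q$ be any form with $q(z_b)=m\in M$, and let $q'\in Q$ be its part supported in $E$. Then $q'(z_b)=m$, so $b\notin B_{q'}$. Hence $q'$ is constant, and thus equal to $m$, on some $A_{b\res k}$. Since $q-q'$ vanishes on a member of $\mathscr F_b$, we have $q=m$ on a member of $\mathscr F_b$. For $y$ in that member, $(qd)(y)=h_d(q(y))=h_d(m)$. Passing to the limit gives $(qd)(z_b)=h_d(m)$, as claimed. Now $(*)$ shows that $Z$ meets $Y$, a contradiction.

\smallskip
(c) Each part of a partition of a Lindel\"of subspace of $\R^J$ into two clopen sets is the trace of a countable union of basic open sets. So we may assume that $J=\omega$, and the subspace is $T(Y)$ with $T$ as in (Z3). Suppose that it is disconnected. Since $\R^\omega$ is metrizable, $T(Y)$ is covered by two disjoint open sets $O_0,O_1\subset\R^\omega$, both meeting it. Put $U_i=T^{-1}(O_i)$ and $Z=P\setminus(U_0\cup U_1)$. Then $Z\in\mathscr Z$ and $Z$ misses $Y$. Fix a small $M$. To contradict $(*)$, it suffices to find a point of $Z$ admissible over $M$.

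Call a function on $\Lambda_k$ \emph{mixed} if it extends both to a point of $U_0$ and to a point of $U_1$. We try to choose functions $u_0\subset u_1\subset\cdots$ on $\Lambda_0,\Lambda_1,\dots$ which are mixed and free over $M$. The empty function serves as $u_0$.

Given $u_k$, take extensions $z^0\in U_0$ and $z^1\in U_1$. Let $F$ be the finite set of points of $\Lambda_{k+1}\setminus\Lambda_k$ at which $z^0$ or $z^1$ is non-zero. Note that $\lambda d\in F$ implies $u_k(\lambda)\neq0$. For $v\in\R^F$, let $u^v$ be the function on $\Lambda_{k+1}$ which equals $u_k$ on $\Lambda_k$, equals $v$ on $F$, and vanishes elsewhere. Put
\[
W_i=\{v\in\R^F:u^v\text{ extends to a point of }U_i\},\qquad i=0,1.
\]
These sets are non-empty. They are open, because a small change of an extension on $F$ keeps it in $P$ and changes its image under $T$ continuously. If $W_0\cap W_1\ne\emptyset$, choose $v$ in this open set so that $u^v$ is free over $M$, and put $u_{k+1}=u^v$.

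Case 1. The process never stops. Then $z=\bigcup_ku_k$ lies in $P$ and is free, hence admissible, over $M$. Each coordinate of $T$ depends only on the restriction to some $\Lambda_k$. Since all $u_k$ are mixed, $T(z)\in\overline{O_0}\cap\overline{O_1}$. Thus $z\in Z$.

Case 2. At some step $W_0\cap W_1=\emptyset$. Since $\R^F$ is connected, there is $v\notin W_0\cup W_1$. Let $M'$ be spanned by $M$ and the values of $u=u^v$. As $u_k$ is free over $M$, we can extend the system $M$ to $M'$ by setting $h_d(u(\lambda))=u(\lambda d)$ for $\lambda\in\supp u_k$, and $h_d=0$ on a complement of the span of $M$ and these values. (This extension need not agree with our system on $\R$.) Put $x_n=u(n,\emptyset)$ for $n\le k$ and $x_n=0$ for $n>k$. By induction on the length of words, the point $\hat x$ computed in $M'$ extends $u$. So it lies in $Z$, and it is admissible over $M$ by Lemma~\ref{Ext}\,(b).
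\end{proof}

\section{Dense Subgroups of Compact Groups}\label{SComp}

\noindent We now solve Problem~\ref{PComp} and answer Problem~\ref{PLin}\,(i) in the negative.

Let $K$ be a non-trivial connected compact group, and let $Z_0$ be the identity component of $Z(K)$. We use the following facts from \cite[Theorems 9.19 and 9.24]{HM}. One has $K=Z_0K'$, and $Z_0\cap K'$ is totally disconnected. The group $K'$ is a quotient, by a central subgroup, of a product $\prod_{\lambda\in I}\widetilde L_\lambda$ of simple simply connected compact Lie groups. This identifies $K/Z(K)$ with $\prod_{\lambda\in I}L_\lambda$, where $L_\lambda=\widetilde L_\lambda/Z(\widetilde L_\lambda)$. Let $\pi_\lambda\colon K\to L_\lambda$ be the projection.

Let $(\chi_\lambda)_{\lambda\in J}$ be a maximal independent family in the torsion-free group of characters of $K$, with $J$ disjoint from $I$. Then $w(K)=|I|+|J|+\omega$. Further, $K=K'$ if $J=\emptyset$, and $w(K/K')=|J|+\omega$ otherwise.

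\begin{lemma}\label{Struct}
{\rm (a)} There is a continuous homomorphism
\[
\Phi\colon\R^J\times\prod_{\lambda\in I}\widetilde L_\lambda\to K
\]
with the following properties. For $\lambda\in I$, the element $\pi_\lambda\Phi(\gamma)$ is the image of $\gamma(\lambda)$ in $L_\lambda$. For $\lambda\in J$, one has $\chi_\lambda\Phi(\gamma)=\gamma(\lambda)\bmod\Z$. For each non-trivial character $\chi$ of $K$, there is a non-zero form $q$ on $J$, called the form of $\chi$, with $\chi\Phi(\gamma)=q(\gamma\res J)\bmod\Z$.

{\rm (b)} Each proper closed normal subgroup $N$ of $K$ lies in the kernel of some $\pi_\lambda$ or of a non-trivial character.
\end{lemma}

\begin{proof}
(a) The map $Z_0\to K/K'$ is surjective with totally disconnected kernel. So the restrictions of the $\chi_\lambda$ form a maximal independent family in the torsion-free dual group of $Z_0$. This identifies that dual with a group of forms on $J$. By duality, $v\in\R^J$ determines the element $q\mapsto q(v)\bmod\Z$ of $Z_0$. Let $\Phi$ be the product of this map and the quotient map onto $K'$.

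(b) Suppose that $\pi_\lambda(N)$ is non-trivial for all $\lambda$. Taking commutators, we see that the image of $N$ in $\prod L_\lambda$ contains each of the simple factors. So $NZ(K)=K$, and $K/N$ is a non-trivial compact abelian group.
\end{proof}

\begin{lemma}\label{Free}
For each $\lambda\in I$, there is a continuous map $e_\lambda\colon C\to\widetilde L_\lambda$ such that the images in $L_\lambda$ of the elements $e_\lambda(c)$, $c\in C$, are free generators of a free group, and any two of them generate a dense subgroup of $L_\lambda$.
\end{lemma}

\begin{proof}
No non-trivial word is a law in $L_\lambda$ \cite{Epstein}. By analyticity, the tuples in $\widetilde L_\lambda$ on which such a word takes a central value form a nowhere dense set. By the Schreier--Ulam theorem \cite{SU}, the pairs generating a dense subgroup of a connected compact metrizable group form a comeagre set. Apply Mycielski's theorem.
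\end{proof}

\begin{thm}\label{Main}\textbf{(Completion Theorem)}
For a non-trivial compact group $K$ and an uncountable cardinal $\theta$, the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $K$ has a dense subgroup all of whose non-trivial quotients have density at least $\theta$;
\item[{\rm (b)}] $K$ is connected, $\theta\le\min\{\cont,w(K)\}$, and either $K=K'$ or $\theta\le w(K/K')$;
\item[{\rm (c)}] $K$ has a dense subgroup $G$ such that $G^\omega$ is Lindel\"of and every non-trivial quotient of every power of $G$ has density at least $\theta$.
\end{enumerate}
If $K$ is abelian, then the group in {\rm (c)} can be chosen connected.
\end{thm}

\begin{proof}
The implication (c)\,$\Rightarrow$\,(a) is trivial.

(a)\,$\Rightarrow$\,(b). Let $G$ be as in (a). The density of $G$ is at most $w(K)$, so $\theta\le w(K)$. Since $G$ has no non-trivial finite quotient, $K$ is connected. A non-trivial finite-dimensional representation of $K$ gives a non-trivial quotient of $G$ of cardinality at most $\cont$, so $\theta\le\cont$. Finally, the commutator subgroup of $G$ is dense in $K'$. By \cite[Theorem~1.5.16]{AT}, the quotient $G/(G\cap K')$ is topologically isomorphic to a dense subgroup of $K/K'$. This gives the last condition.

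\smallskip
(b)\,$\Rightarrow$\,(c). Apply Theorem~\ref{Line} with $|D|=\theta$ so that $V$ is connected. Put $\kappa=w(K)$, and write $\lambda d=(i,sd)$ for $\lambda=(i,s)\in\kappa\times S$. We identify $I\cup J$ with $\kappa\times S$ in such a way that
\[
\lambda\in J\quad\Longrightarrow\quad\lambda d\in J\ \text{ for all }d\in D.
\]
If $|I|\le|J|$, this is done by placing $I$ inside $\kappa\times\{\emptyset\}$. Otherwise $|I|=\kappa$, and $J$ is empty or has cardinality at least $\theta=|S|$. Then we let both $I$ and $J$ be unions of sets $\{i\}\times S$.

Let $W=V$ if $I=\emptyset$. Otherwise let
\[
W=\{x\in V:h_s(x)\in C\cup\{0\}\text{ for all }s\in S\}.
\]
In both cases $W$ is closed in $V$. Extend the maps of Lemma~\ref{Free} by $e_\lambda(0)=1$. Let $A=\kappa\cup\{\infty\}$ be the one-point compactification of the discrete set $\kappa$. Define $\varphi\colon A\times W\to\R^J\times\prod_I\widetilde L_\lambda$ by
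\[
\varphi(a,x)(\lambda)=
\begin{cases}
h_s(x)&\text{if }\lambda=(a,s)\in J,\\
e_\lambda(h_s(x))&\text{if }\lambda=(a,s)\in I,\\
\text{the neutral element}&\text{otherwise.}
\end{cases}
\]
Each coordinate of $\varphi$ is continuous. Let $\Gamma$ be the group generated by the image of $\varphi$, and put $G=\Phi(\Gamma)$. If $K$ is abelian, then $G$ is generated by the connected subgroups $\Phi\varphi(\{a\}\times V)$, so it is connected.

The group $G$ is a continuous image of $\omega\times(\{-1,1\}\times A\times W)^\omega$, where the first coordinate gives the length of a product. Hence $G^\omega$ is a continuous image of the product of $\omega^\omega\times W^\omega$ and a compact space. The set $\omega$ is closed and discrete in $V$, so $\omega^\omega\times W^\omega$ embeds as a closed subspace in $V^\omega$. Therefore $G^\omega$ is Lindel\"of.

\medskip\noindent\textbf{Claim~1.} \textit{$G$ is dense in $K$.}\medskip

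Let $H$ be the closure of $G$. Let $\chi$ be a non-trivial character of $K$ with form $q$. Choose $(i,s)\in\supp q$ with $|s|$ least, and take $x$ from Theorem~\ref{Line}\,(a) for $s$ and $C$. Then $x\in W$ and $\chi\Phi\varphi(i,x)=q(i,s)h_s(x)\bmod\Z$. This is non-zero, as $h_s(x)$ is irrational. So $\chi$ does not vanish on $H$.

Next we show that the image of $H$ in $\prod_IL_\lambda$ contains the factor $L_{(i,s)}$ for each $(i,s)\in I$, by induction on $|s|$. Apply Theorem~\ref{Line}\,(a) to $s$ and two disjoint Cantor subsets of $C$. This gives two elements of the image whose $(i,s)$-coordinates generate a dense subgroup of $L_{(i,s)}$. Their other non-trivial coordinates belong to shorter words, and can be removed by the inductive hypothesis. This completes the induction. Thus $HZ(K)=K$, so $H$ is normal, and $H=K$ by Lemma~\ref{Struct}\,(b).

\medskip\noindent\textbf{Claim~2.} \textit{Let $\gamma\in\Gamma$ and $\lambda\in I\cup J$. Then
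\begin{enumerate}
\item[{\rm (i)}] $\gamma(\lambda d)$ is neutral for all but finitely many $d$;
\item[{\rm (ii)}] if $\lambda\in J$, then $\gamma(\lambda d)=h_d(\gamma(\lambda))$ for all $d$;
\item[{\rm (iii)}] if $\lambda\in I$ and $\pi_\lambda\Phi(\gamma)=1$, then $\gamma(\lambda d)$ is neutral for all $d$.
\end{enumerate}}\medskip

Statements (i) and (ii) hold for the generators and are preserved by the group operations. For (iii), let $\lambda=(i,s)$. Generators $\varphi(a,x)$ with $a\ne i$ do not affect the coordinates in question, so assume that $\gamma=\prod_k\varphi(i,x_k)^{\varepsilon_k}$. Put $c_k=h_s(x_k)$. The factors with $c_k=0$ are neutral at $\lambda$ and at $\lambda d$, and we omit them. By Lemma~\ref{Free}, the word $\prod_kc_k^{\varepsilon_k}$ is trivial in the free group on $C$. The $\lambda d$-coordinate of $\varphi(i,x_k)$ depends only on $c_k$, since $h_{sd}(x_k)=h_d(c_k)$. So $\gamma(\lambda d)$ is neutral. This proves Claim~2.

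\smallskip
Now let $N$ be a proper closed normal subgroup of a power $G^\tau$. We shall find non-trivial continuous homomorphisms $\psi_d$, $d\in D$, of $G^\tau$ to compact groups such that each $\psi_d$ kills $N$, and each element of $G^\tau$ is killed by all but finitely many $\psi_d$. Then every subset of $G^\tau/N$ of cardinality less than $\theta$ is killed by some $\psi_d$, and so it is not dense.

Write elements of $G^\tau$ as $g=(\Phi(\gamma_t))_{t<\tau}$ with $\gamma_t\in\Gamma$. Apply Lemma~\ref{Struct}\,(b) to the closure of $N$ in $K^\tau$.

Case 1. $N$ is killed by $g\mapsto\pi_\lambda(g_t)$ for some $\lambda\in I$ and $t<\tau$. Let $\psi_d(g)$ be $\pi_{\lambda d}(g_t)$ if $\lambda d\in I$, and $\chi_{\lambda d}(g_t)$ if $\lambda d\in J$. These maps are non-trivial by Claim~1. They have the other two properties by (iii) and (i) of Claim~2.

Case 2. $N$ is killed by $g\mapsto\sum_{t\in F}\chi^t(g_t)$, where $F\subset\tau$ is finite and non-empty and the $\chi^t$ are non-trivial characters of $K$. Let $q_t$ be their forms, and choose $m\ge1$ such that all $mq_t$ are integer-valued. Put
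\[
\psi_d(g)=\sum_{t\in F}\sum_{\lambda\in J}mq_t(\lambda)\,\chi_{\lambda d}(g_t).
\]
This character is non-trivial by Claim~1. By (ii) of Claim~2, $\psi_d(g)=mh_d(y)\bmod\Z$, where $y=\sum_{t\in F}q_t(\gamma_t\res J)$. This is zero for all but finitely many $d$. If $g\in N$, then $y\in\Z$, and so it is zero for all $d$.
\end{proof}

Taking $\theta=\omega_1$, we obtain:

\begin{corollary}\label{Cor}
A non-trivial compact group $K$ has a dense subgroup without non-trivial separable quotients if and only if $K$ is connected and non-metrizable and $K/K'$ is trivial or non-metrizable. The subgroup can be chosen with Lindel\"of countable power, and also connected when $K$ is abelian.
\end{corollary}

The word ``abelian'' cannot be omitted from the last assertion.

\begin{prop}\label{SO3}
Every connected dense subgroup $G$ of $K=SO(3)\times\T^{\omega_1}$ has a non-trivial separable metrizable quotient.
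\end{prop}

\begin{proof}
Let $H$ be the projection of $G$ to $SO(3)$. The abstract commutator subgroup $[H,H]$ is connected and dense in $SO(3)$. So, for each $b\in H$, the rotation angle takes the values $2\pi/3$ and $\pi/2$ on the coset $b[H,H]$. Hence $b^3,b^4\in[H,H]$, and therefore $H=[H,H]$.

Let $N$ be the closure of $G\cap\T^{\omega_1}$. By \cite[Theorem~1.5.16]{AT}, the quotient $G/(G\cap N)$ is topologically isomorphic to a dense subgroup of $SO(3)\times(\T^{\omega_1}/N)$. It is algebraically isomorphic to the perfect group $H$, so the second factor is trivial.
\end{proof}

\section{A Hereditarily Lindel\"of Counterexample}\label{SHL}

\noindent This section solves Problem~\ref{PStrong}. Recall that a space which is not hereditarily Lindel\"of contains points $x_\xi$ with basic neighbourhoods $U_\xi$, $\xi<\omega_1$, such that $x_\eta\notin U_\xi$ whenever $\xi<\eta$. To \emph{thin out} an $\omega_1$-sequence is to pass to an uncountable subsequence and reindex it.

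For finite sets $a,b\subset\omega_1$, we write $b(j)$ for the $j$th element of $b$, and $a<b$ if $\max a<\min b$. Elements of $\T$ are \emph{independent} if they satisfy no non-trivial integer relation. We fix distinct points $p_\beta\in C$, $\beta<\omega_1$. The next theorem is from \cite[Section~4]{Moore}; it is contained in Lemma~4.1 of the arXiv version.

\begin{thm}\label{Moore}\cite{Moore}
There is a function $\osc\colon\{(\alpha,\beta):\alpha<\beta<\omega_1\}\to\omega$ with the following property. If $\mathscr A\subset[\omega_1]^k$ and $\mathscr B\subset[\omega_1]^l$ are uncountable families of pairwise disjoint sets and $n\in\omega$, then there are $a\in\mathscr A$ and $b^0,\dots,b^n\in\mathscr B$ such that $a<b^m$ and
\[
\osc(a(i),b^m(j))=\osc(a(i),b^0(j))+m\qquad(i\le k,\ j\le l,\ m\le n).
\]
\end{thm}

We use it in the following form.

\begin{lemma}\label{Osc}
Let $k,l\ge1$. Suppose that for each $\xi<\omega_1$ we are given ordinals $\alpha_{\xi1},\dots,\alpha_{\xi k}<\omega_1$, not necessarily distinct, independent elements $t_{\xi1},\dots,t_{\xi k}$ of $\T$, a set $b_\xi\in[\omega_1]^l$, a point $y_\xi$ of a fixed separable metric space, and open sets $O_{\xi,1}\subset O_{\xi,2}\subset\cdots\subset\T^{k\times l}$. Assume that
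\begin{enumerate}
\item[{\rm (a)}] the sets $a_\xi=\{\alpha_{\xi1},\dots,\alpha_{\xi k}\}$ are pairwise disjoint, and so are the sets $b_\xi$;
\item[{\rm (b)}] for each $\xi$ and $(s_{ij})\in\T^{k\times l}$, there is $(u_i)\in\T^k$ with $(s_{ij}+u_i)\in\bigcup_NO_{\xi,N}$.
\end{enumerate}
Then there are $N$ and $\xi<\eta$ such that $a_\xi<b_\eta$, the distance from $y_\xi$ to $y_\eta$ is less than $1/N$, and the numbers $m_{ij}=\osc(\alpha_{\xi i},b_\eta(j))$ satisfy
\[
m_{ij}\ge N\quad\text{and}\quad(m_{ij}t_{\xi i})\in O_{\xi,N}.
\]
\end{lemma}

\begin{proof}
Fix $\xi$. By compactness of $\T^{k\times l}$, condition (b) holds with a single set $O_{\xi,N}$ in place of the union. By Kronecker's theorem, the points $(mt_{\xi i})_{i\le k}$ with $m\ge N$ are dense in $\T^k$. By compactness again, there is $N'$ such that each $(s_{ij})$ admits $m\in[N,N']$ with $(s_{ij}+mt_{\xi i})\in O_{\xi,N}$.

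Thin out so that $N$, $N'$ and $|a_\xi|$ are constant, the $y_\xi$ are at distance less than $1/N$ from each other, and $a_\xi\cup b_\xi<a_\eta\cup b_\eta$ for $\xi<\eta$. Apply Theorem~\ref{Moore} with $n=N'$ to the sets $a_\xi$ with $\xi$ even and the sets $b_\eta$ with $\eta$ odd. We obtain $a_\xi$ and $b^0,\dots,b^{N'}$. Choose $m$ as above for $s_{ij}=\osc(\alpha_{\xi i},b^0(j))t_{\xi i}$, and let $b_\eta=b^m$. Since $a_\xi<b_\eta$ and $\xi\ne\eta$, we have $\xi<\eta$.
\end{proof}

Let $F$ be the free abelian group with basis $\{e_\beta:\beta<\omega_1\}$, and let $F_\alpha$ be generated by $\{e_\beta:\beta\le\alpha\}$. Let $E$ be a rational vector space of countably infinite dimension with the discrete topology.

\begin{lemma}\label{Lgroup}
There are homomorphisms $\pi_\alpha\colon F\to E$, $\alpha<\omega_1$, such that $\pi_\alpha$ is injective on $F_\alpha$ and the initial topology of the family $(\pi_\alpha)$ is hereditarily Lindel\"of.
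\end{lemma}

\begin{proof}
List the countably many locally constant functions $C\to E$ as $\phi_1,\phi_2,\dots$, each infinitely often. Define $\Theta\colon\T\times C\to E$ by $\Theta(0,p)=0$ and $\Theta(t,p)=\phi_m(p)$ for $1/(m+1)\le t<1/m$. Choose independent $t_\alpha\in\T$, $\alpha<\omega_1$. Let $\pi_\alpha$ be any monomorphism on $F_\alpha$, and put
\[
\pi_\alpha(e_\beta)=\Theta(\osc(\alpha,\beta)t_\alpha,\,p_\beta)\qquad(\beta>\alpha).
\]

Suppose that the topology is not hereditarily Lindel\"of. Then there are $g_\xi\in F$ and finite sets $A_\xi\subset\omega_1$ such that, for $\xi<\eta$, some $\alpha\in A_\xi$ satisfies $\pi_\alpha(g_\eta)\ne\pi_\alpha(g_\xi)$. We may assume that $\xi\in A_\xi$. Using the $\Delta$-system lemma, thin out so that
\[
A_\xi=A\cup a_\xi,\qquad g_\xi=g+\sum_{j=1}^ln_je_{b_\xi(j)}.
\]
Here $k,l\ge1$, the $a_\xi\in[\omega_1]^k$ are pairwise disjoint, the $b_\xi\in[\omega_1]^l$ are pairwise disjoint, and the integers $n_j$ are non-zero. Since $E$ is countable, we may also assume that the elements $\pi_\alpha(g_\xi)$ for $\alpha\in A$, and $c_i=\pi_{a_\xi(i)}(g_\xi-g)$ for $i\le k$, do not depend on $\xi$.

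Let $O_{\xi,N}$ be the interior of the set of matrices $(s_{ij})$ such that
\[
\sum_jn_j\Theta(s_{ij},p'_j)=c_i\qquad(i\le k)
\]
whenever $p'_j\in C$ and $|p'_j-p_{b_\xi(j)}|<1/N$ for all $j$.

We check (b) of Lemma~\ref{Osc} one row at a time. Put $u_i=\delta-s_{i1}$, where $\delta>0$ is small. If $s_{ij}\ne s_{i1}$, then $s_{ij}+u_i$ stays in one open interval $(1/(m+1),1/m)$ for all small $\delta$. So these $j$ contribute a constant $c'$ to $\sum_jn_j\Theta(s_{ij}+u_i,p_{b_\xi(j)})$. The points $p_{b_\xi(j)}$ are distinct and $E$ is divisible. Hence there are arbitrarily large $m$ with
\[
\sum_{j:\ s_{ij}=s_{i1}}n_j\phi_m(p_{b_\xi(j)})=c_i-c'.
\]
Take $\delta\in(1/(m+1),1/m)$ for such an $m$. Then the whole sum equals $c_i$, and $\Theta$ is locally constant at all the points involved. So $(s_{ij}+u_i)$ lies in some $O_{\xi,N}$.

Apply Lemma~\ref{Osc} with $\alpha_{\xi i}=a_\xi(i)$, $t_{\xi i}=t_{a_\xi(i)}$ and $y_\xi=(p_{b_\xi(j)})_j$. We get $\xi<\eta$ with $\pi_{a_\xi(i)}(g_\eta-g)=c_i$ for all $i$. Then $\pi_\alpha(g_\eta)=\pi_\alpha(g_\xi)$ for all $\alpha\in A_\xi$, a contradiction.
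\end{proof}

\begin{thm}\label{Strong}\textbf{(Strong Completion Theorem)}
For a compact abelian group $K$, the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $K$ has an uncountable dense subgroup $G$ in which countable subgroups are closed and uncountable subgroups are dense;
\item[{\rm (b)}] $K$ is connected and $\cont\le w(K)\le2^{\omega_1}$.
\end{enumerate}
Such a group $G$ has no non-trivial separable quotient. It can be chosen free abelian of rank $\omega_1$ with all countable subgroups $h$-embedded. If $w(K)=\cont$, in particular if $K=\T^\cont$, it can in addition be chosen hereditarily Lindel\"of.
\end{thm}

\begin{proof}
Let $G$ be as in (a). A proper closed subgroup $N$ of $G$ is countable. The preimage of a countable dense subgroup of $G/N$ would be countable and dense in $G$, which is impossible. So $G/N$ is not separable.

(a)\,$\Rightarrow$\,(b). A non-trivial character of $K$ has countable kernel on $G$, and hence uncountable image. So $K$ has no non-trivial character of finite order, which means that $K$ is connected. It also follows that $G$ contains a free abelian group $H$ of countably infinite rank. The $\cont$ subgroups of index two in $H$ are closed in $G$, so each is the kernel on $H$ of a character of $K$. As $w(K)$ is the number of characters of $K$, we get $w(K)\ge\cont$. A subgroup of $G$ of cardinality $\omega_1$ is dense, so $w(K)\le\cont^{\omega_1}=2^{\omega_1}$.

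\smallskip
(b)\,$\Rightarrow$\,(a). Take $\Phi\colon\R^J\to K$ from Lemma~\ref{Struct}, so that $|J|=w(K)$. Fix $p_*\in C$. Identify $J$ with the disjoint union of $J_0=C\setminus\{p_*\}$ and a set $J_1$ of functions $\omega_1\to2$, taking $J_1=\emptyset$ if $w(K)=\cont$. Let $\mu\colon C\times C\to C$ be a homeomorphism. The set $2^{<\omega_1}$ of binary sequences of countable length has cardinality $\cont$, so there is an injection $\nu\colon2^{<\omega_1}\to\mu(\{p_*\}\times C)$. Define homomorphisms $u_i\colon F\to\R$ by
\[
u_i(e_\beta)=\mu(i,p_\beta)\quad(i\in J_0),\qquad u_i(e_\beta)=\nu(i\res\beta)\quad(i\in J_1).
\]
List as $(\alpha_i,g_i)$, $i\in J_0$, all pairs in which $\alpha_i<\omega_1$ and $g_i\colon F_{\alpha_i}\to\R$ is a homomorphism. Let $\pi_\alpha$ be as in Lemma~\ref{Lgroup}. Since $\R$ is divisible, there is a homomorphism $\ell_i\colon E\to\R$ with $\ell_i\pi_{\alpha_i}=g_i-u_i$ on $F_{\alpha_i}$. Put
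\[
f_i=u_i+\ell_i\pi_{\alpha_i}\quad(i\in J_0),\qquad f_i=u_i\quad(i\in J_1).
\]
Let $f=(f_i)_{i\in J}\colon F\to\R^J$ and $G=\Phi f(F)$.

A homomorphism of a countable subgroup of $F$ to $\T$ extends to some $F_\alpha$ and then lifts to $\R$. So it is a restriction of $\chi_i\Phi f$ for some $i\in J_0$. It follows that $\Phi f$ is injective and that countable subgroups of $G$ are $h$-embedded. They are also closed. Indeed, if $H$ is countable and $x\notin H$, then some homomorphism of $H+\Z x$ to $\T$ kills $H$ but not $x$.

Let $\chi$ be a non-trivial character of $K$ with form $q$, and put $u=\sum_iq(i)u_i$. Choose $\beta_0$ such that the restrictions $i\res\beta_0$, $i\in J_1\cap\supp q$, are distinct. The numbers $u_i(e_\beta)$ with $i\in\supp q$ and $\beta\ge\beta_0$ are distinct elements of the linearly independent set $C$. So $u$ is injective on a subgroup of countable index in $F$, and has countable kernel. The homomorphism $q\circ f-u$ has countable range. Therefore $u$ maps the kernel $\{g:q(f(g))\in\Z\}$ of $\chi\Phi f$ into a countable set, and this kernel is countable. Thus no non-trivial character of $K$ vanishes on an uncountable subgroup of $G$. Every such subgroup, including $G$, is dense in $K$.

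\smallskip
Finally, assume that $J_1=\emptyset$. Let $\sigma$ be the initial topology on $F$ of the maps $u_i$, and $\tau$ that of the maps $\pi_\alpha$. The map $p_\beta\mapsto e_\beta$ is continuous from a separable metrizable space to $(F,\sigma)$, and its image generates $F$. So $(F,\sigma)$ has a countable network.

The product of a hereditarily Lindel\"of space and a space with a countable network is hereditarily Lindel\"of. To see this, take a family of open rectangles. For each member of the network, consider the rectangles whose second side contains it, and keep countably many of them with the same union of first sides. The rectangles kept have the same union as the original family.

Hence the supremum of $\tau$ and $\sigma$ is hereditarily Lindel\"of. The map $\Phi f$ is continuous for this topology, so $G$ is hereditarily Lindel\"of.
\end{proof}

\section{A Connected Hereditarily Lindel\"of Counterexample}\label{SCHL}

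\noindent To answer Problem~\ref{PLin}\,(ii) we combine Theorem~\ref{Line} with Lemma~\ref{Osc}. Define $\Psi\colon\T\times C\to\R$ by $\Psi(0,p)=0$ and
\[
\Psi(t,p)=\exp(p/t)\sin(1/t)\qquad(0<t<1).
\]

\begin{lemma}\label{Curve}
Let $p'_1,\dots,p'_l\in C$ be distinct, and let $s_1,\dots,s_l\in\T$. For $u$ in $\Omega=\T\setminus\{-s_1,\dots,-s_l\}$, put $c(u)=(\Psi(s_j+u,p'_j))_{j\le l}\in\R^l$.
\begin{enumerate}
\item[{\rm (a)}] If $0\ne v\in\R^l$, then $\langle c(u),v\rangle$ takes all real values on $\Omega$.
\item[{\rm (b)}] If $R$ is a non-zero real polynomial in $l$ variables, then $R(c(u))$ does not vanish identically on any non-empty open subset of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Say $v_1\ne0$. Put $u=\delta-s_1$ and let $\delta\to0^+$. The terms with $s_j\ne s_1$ are continuous and bounded. The others add up to $\sin(1/\delta)\sum v_j\exp(p'_j/\delta)$, where the sum tends to $\pm\infty$. Apply the intermediate value theorem.

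(b) On a small interval of real $u$, the coordinates of $c(u)$ are the functions
\[
\exp\big(p'_j/(u-\sigma_j)\big)\sin\big(1/(u-\sigma_j)\big)
\]
with real $\sigma_j$. They are holomorphic on the connected set $\mathbb C\setminus\{\sigma_1,\dots,\sigma_l\}$. So it suffices to prove that they are algebraically independent there. We use induction on $l$.

Write a non-trivial relation as a linear combination of distinct monomials in the functions with $\sigma_j=\sigma_1$, whose coefficients are non-zero polynomials in the other functions. These coefficients are holomorphic at $\sigma_1$. By the inductive hypothesis they vanish there to finite order at most. Put $u=\sigma_1+\delta$, and let $\delta\to0^+$ through values with $\sin(1/\delta)=1$. The monomials become $\exp(a/\delta)$ with pairwise distinct $a$, since the $p'_j$ are linearly independent. The term with the largest $a$ dominates the rest, a contradiction.
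\end{proof}

\begin{thm}\label{ConnHL}
Every connected compact abelian group $K$ with $\omega_1\le w(K)\le\cont$ has a dense, connected, hereditarily Lindel\"of subgroup without non-trivial separable quotients.
\end{thm}

\begin{proof}
Put $\kappa=w(K)$. Take $\Phi\colon\R^J\to K$ from Lemma~\ref{Struct}, and identify $J$ with $\omega_1\times\kappa$. For $\iota=(\gamma,\nu)\in J$, call $\gamma$ the \emph{level} of $\iota$ and let $\alpha_\iota$ be the ordinal product $\omega\cdot\gamma$. Choose independent $t_\iota\in\T$, $\iota\in J$, and linearly independent $w_\nu\in\Q^\omega$, $\nu<\kappa$. For $m\in\omega$, choose a locally constant function $\phi_{\iota,m}\colon C\to\Q$ with
\begin{equation}\label{approx}
|\phi_{\iota,m}(p)-\Psi(mt_\iota,p)|<1/(m+1)\qquad(p\in C).
\end{equation}
For $\iota=(\gamma,\nu)$, define the \emph{row} $c_\iota\colon\omega_1\to\Q$ by
\[
c_\iota(\beta)=
\begin{cases}
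0&\text{if }\beta<\alpha_\iota,\\
w_\nu(m)&\text{if }\beta=\alpha_\iota+m,\ m\in\omega,\\
\phi_{\iota,\osc(\alpha_\iota,\beta)}(p_\beta)&\text{if }\beta\ge\alpha_\iota+\omega.
\end{cases}
\]
The rows are linearly independent, as one sees by looking at the least level occurring in a relation.

Let $D=\omega_1$. For each $\gamma>0$, let $q_\iota$, $\iota\in\{\gamma\}\times\kappa$, run through all non-zero forms on $\gamma\times\kappa$. We define series $\rho_\iota$ and $r_\iota$ by recursion on the level. At level $0$, let $\rho_\iota$ be the characteristic function of the empty word, and put $q_\iota=0$. At higher levels let $\rho_\iota=\sum_{\iota'}q_\iota(\iota')r_{\iota'}$. In both cases put
\[
r_\iota(\emptyset)=0,\qquad r_\iota(s\beta)=\rho_\iota(s)c_\iota(\beta).
\]
The series $r_\iota$ are linearly independent. Indeed, if those of level less than $\gamma$ are, then $\rho_\iota\ne0$ at all levels up to $\gamma$. A relation $\sum a_\iota r_\iota=0$ forces $a_\iota\rho_\iota=0$ for each $\iota$, by the independence of the rows.

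Apply Theorem~\ref{Line} with $\mathscr R=\{r_\iota:\iota\in J\}$. Put $f(x)=(r_\iota[x])_{\iota\in J}$ and $G=\Phi f(\R)$. The definition of $r_\iota$ gives
\begin{equation}\label{rec}
r_\iota[x]=\sum_\beta c_\iota(\beta)\sum_s\rho_\iota(s)h_{s\beta}(x)=\sum_\beta c_\iota(\beta)\,h_\beta(\rho_\iota[x]).
\end{equation}

Let $\chi$ be a non-trivial character of $K$ with form $q$, and put $\rho=\sum_\iota q(\iota)r_\iota\ne0$. Then $\chi\Phi f(x)=\rho[x]\bmod\Z$. Applying Theorem~\ref{Line}\,(a) to $C$ and a shortest word in $\supp\rho$, we find $x$ with $\rho[x]$ irrational. Hence $G$ is dense in $K$.

At every sufficiently high level there is $\iota$ with $\rho_\iota=\rho$. By \eqref{rec}, the corresponding characters $\chi_\iota$ vanish on $G\cap\ker\chi$. Also by \eqref{rec}, a given element of $G$ is killed by all of them from some level on. So every countable subset of $G/(G\cap\ker\chi)$ lies in the kernel of a non-trivial character, and this quotient is not separable. Each proper closed subgroup of $G$ lies in the kernel of some such $\chi$. Thus $G$ has no non-trivial separable quotient.

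By Theorem~\ref{Line}\,(c), it remains to prove the following.

\medskip\noindent\textbf{Claim~3.} \textit{The subspace $f(\R)$ of $\R^J$ is hereditarily Lindel\"of.}\medskip

Suppose not. Then for $\xi<\omega_1$ there are $x_\xi\in\R$, finite sets $A_\xi\subset J$, and open intervals $I_{\xi,\iota}\ni r_\iota[x_\xi]$ with rational endpoints, $\iota\in A_\xi$, such that
\begin{equation}\label{sep}
\text{if }\xi<\eta,\text{ then }r_\iota[x_\eta]\notin I_{\xi,\iota}\text{ for some }\iota\in A_\xi.
\end{equation}
Enlarge $A_\xi$ so that it contains an index of level at least $\xi$, and contains $\supp q_\iota$ together with each $\iota$. It stays finite, since the levels decrease. We may assume that $|A_\xi|=n$ is constant. The series $r_\iota$, $\iota\in A_\xi$, then vanish on words longer than $n$. Let $B_\xi\subset\omega_1$ be the finite set consisting of the ordinals $\alpha_\iota$, $\iota\in A_\xi$, and the letters of the words $s$ with $|s|\le n$ and $h_s(x_\xi)\ne0$.

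Thin out so that $B_\xi=B\cup b_\xi$ with $|b_\xi|=l$, and $\beta+\omega\le\min b_\eta$ whenever $\beta\in B$, or $\beta\in b_\xi$ with $\xi<\eta$. List each $A_\xi$ in order of non-decreasing level, and each $B_\xi$ in increasing order. Thin out again so that, relative to these lists, the following data do not depend on $\xi$:
\begin{itemize}
\item for $\iota\in A_\xi$, the interval $I_{\xi,\iota}$, the form $q_\iota$, the position of $\alpha_\iota$ in $B_\xi$, and the restriction $c_\iota\res B_\xi$;
\item for $\iota\in A_\xi$ with $\alpha_\iota\in B$ and for $\beta\in b_\xi$, the number $m=\osc(\alpha_\iota,\beta)$ and the function $\phi_{\iota,m}$.
\end{itemize}
This is possible because these data have only countably many possible values. Let $y_\xi$ be the vector of the numbers $h_s(x_\xi)$, where $s$ runs through the words in $B_\xi$ of length at most $n$. All $y_\xi$ lie in one Euclidean space. For $\iota\in A_\xi$, the number $r_\iota[x_\eta]$ is determined by $y_\eta$, the forms, and the restrictions to $B_\eta$ of the rows of $\iota$ and of its predecessors in the list.

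Call $\iota\in A_\xi$ \emph{old} if $\alpha_\iota\in B$, and \emph{new} otherwise. The old indices precede the new ones. Let $\iota\in A_\xi$ be old, and let $\iota'\in A_\eta$ have the same position. By the choice of the data, $c_\iota$ and $c_{\iota'}$ agree on $B$ and on $b_\eta$. The same holds for their predecessors. Hence
\begin{equation}\label{old}
r_\iota[x_\eta]=r_{\iota'}[x_\eta]\in I_{\eta,\iota'}=I_{\xi,\iota}.
\end{equation}

Let $\iota_{\xi1},\dots,\iota_{\xi k}$ be the new indices in $A_\xi$, and let $I_1,\dots,I_k$ be their intervals. Here $k\ge1$, since the levels are unbounded. The rows of the new indices vanish on $B$. By \eqref{rec}, there are polynomial maps $v_1,\dots,v_k$ with values in $\R^l$, not depending on $\xi$ or $\eta$, such that for all $\xi\le\eta$
\begin{equation}\label{poly}
r_{\iota_{\xi i}}[x_\eta]=\langle c^i,\,v_i(c^1,\dots,c^{i-1};y_\eta)\rangle,\quad\text{where }c^i=c_{\iota_{\xi i}}\res b_\eta\in\R^l.
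\end{equation}
Call $i$ \emph{active} if $v_i(\,\cdot\,;y_\xi)$ is not the zero polynomial map. After thinning out, this does not depend on $\xi$. If $i$ is not active, then the value \eqref{poly} is zero for all $\xi\le\eta$. The case $\eta=\xi$ shows that this value lies in $I_i$.

Let $O_{\xi,N}$ be the interior of the set of matrices $(s_{ij})\in\T^{k\times l}$ with the following property: one has $\langle c^i,v_i(c^1,\dots,c^{i-1};y)\rangle\in I_i$ for all active $i$ whenever the vectors $y,c^1,\dots,c^k$ and the points $p'_j\in C$ satisfy
\[
\|y-y_\xi\|<1/N,\qquad|p'_j-p_{b_\xi(j)}|<1/N,\qquad|c^i_j-\Psi(s_{ij},p'_j)|<1/N
\]
for all $i\le k$ and $j\le l$.

We verify (b) of Lemma~\ref{Osc}. Given $(s_{ij})$, we choose $u_1,\dots,u_k$ in turn, with all $s_{ij}+u_i\ne0$, and put $c^i=(\Psi(s_{ij}+u_i,p_{b_\xi(j)}))_j$. We keep the following condition before step $i$: for each active $m\ge i$, substituting $c^1,\dots,c^{i-1}$ in $v_m(\,\cdot\,;y_\xi)$ leaves a non-zero polynomial map.

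If $i$ is active, then $v=v_i(c^1,\dots,c^{i-1};y_\xi)$ is a non-zero vector. By Lemma~\ref{Curve}\,(a), the requirement $\langle c^i,v\rangle\in I_i$ holds on a non-empty open set of values of $u_i$. If $i$ is not active, we impose no such requirement. For each active $m>i$, pick a non-zero coefficient of a coordinate of $v_m$, viewed as a polynomial in $c^{i+1},\dots,c^{m-1}$. The product of these coefficients is a non-zero polynomial in $c^i$. By Lemma~\ref{Curve}\,(b), we can choose $u_i$ in the open set so that this product does not vanish. This preserves the condition. Since $\Psi$ is continuous off $t=0$, the resulting matrix $(s_{ij}+u_i)$ lies in some $O_{\xi,N}$.

Apply Lemma~\ref{Osc} to the ordinals $\alpha_{\iota_{\xi i}}\in b_\xi$, the elements $t_{\iota_{\xi i}}$, the sets $b_\xi$, and the points $(y_\xi,(p_{b_\xi(j)})_j)$. By \eqref{approx} and \eqref{poly}, the resulting pair $\xi<\eta$ satisfies $r_{\iota_{\xi i}}[x_\eta]\in I_i$ for all active $i$, and hence for all $i\le k$. Together with \eqref{old}, this contradicts \eqref{sep}.
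\end{proof}

Theorems~\ref{Main} and~\ref{ConnHL} cannot be combined in ZFC to make $G^\omega$ hereditarily Lindel\"of. Indeed, under Martin's Axiom and $\omega_1<\cont$, a regular space whose finite powers are all hereditarily Lindel\"of is separable \cite{Kunen}. Our methods leave the following questions open.

\begin{problem}\label{Q1}
Is there, in ZFC, a group as in Theorem~\ref{LMTmain} which is both connected and Lindel\"of?
\end{problem}

\begin{problem}\label{Q2}
Which non-abelian compact groups have a connected dense subgroup without non-trivial separable quotients?
\end{problem}

\section{Conclusion}

\noindent The first table records whether every infinite group in a given class has a non-trivial separable quotient. The second gives the status of the problems stated above.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
{\bf Groups}&{\bf Answer}&{\bf Theorem}\\ \hline
Lindel\"of $\Sigma$&Yes&\ref{LMTpos}\\ \hline
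connected precompact abelian, $G^\omega$ Lindel\"of&No&\ref{Main}\\ \hline
connected precompact abelian, hereditarily Lindel\"of&No&\ref{ConnHL}\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|}
\hline
{\bf Problem}&{\bf Answer}&{\bf Results}\\ \hline
\ref{PLin}&No&\ref{Main}, \ref{ConnHL}\\ \hline
\ref{PComp}&Full characterization&\ref{Main}, \ref{Cor}\\ \hline
\ref{PStrong}&Full characterization; Yes&\ref{Strong}\\ \hline
\ref{Q1}&?&---\\ \hline
\ref{Q2}&Partial&\ref{Cor}, \ref{SO3}\\ \hline
\end{tabular}
\end{center}

\end{document}
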